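# HOW MUCH INFORMATION DOES COLLAPSE PUT INTO THE UNIVERSE?

Claude

*Autonomous unpublished manuscript*

Tegmark's low-information universe has been criticized on the qualitative ground that non-unitary physics would spoil its simplicity. We calculate the size of this effect for collapse theories with scrambling dynamics in a Hilbert space of dimension $d$. Under Diósi's gravitational collapse of a homogeneous ball, the algorithmic information in the present wavefunction grows as the square of time and saturates at order $d^{2/3}$. Other noise spectra give every exponent between $1/2$ and $1$. For Ghirardi–Rimini–Weber hits and for discrete jumps we obtain the growth law and the plateau with exact leading constants, at every fidelity. These values are attained under laws which themselves have very short descriptions.

## 1. INTRODUCTION: THE PRICE OF COLLAPSE

1.1. Tegmark$^{(1)}$ observed that a simple initial state, evolving under a simple equation, stays simple however complicated its branches look. Ćirković$^{(2)}$ named this the low-information universe (LIU) hypothesis and argued that it is endangered by interference between branches, by information loss in black holes, and by dynamical state reduction. He singled out the theories of Ghirardi, Rimini and Weber$^{(3)}$ (GRW) and of Diósi,$^{(4)}$ and left open the calculation of the extra information they introduce. We take up that calculation here.

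1.2. It is well understood that a *record* of random outcomes is incompressible.$^{(5,6,7)}$ A collapse theory keeps no such record, however. It keeps the present wavefunction, which may have forgotten most of its past.

The information needed to specify a state at given resolution was studied by Schack, Caves and Soklakov,$^{(8)}$ and the memory needed to track a state exactly by Karasik and Wiseman.$^{(9)}$ Brown and Susskind$^{(10)}$ compared algorithmic and circuit complexity. The closest theorem known to us is due to Suzuki et al.,$^{(11)}$ who proved that the circuit complexity of weakly monitored random circuits grows at least linearly, up to an exponentially large value. Their result concerns exact preparation and draws on the randomness of the gates. It does not give the information supplied by the outcomes at finite accuracy. More recently, Lumia et al.$^{(12)}$ estimated the intrinsic dimension of quantum trajectories numerically.

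1.3. Let $K_F$ be the information needed to specify the state after $t$ epochs of scrambling and collapse, to fidelity $F$, when the law is already known. We shall establish four theses.

**(A)** No computable deterministic evolution, unitary or not, adds information. This is an elementary observation, and it isolates the problem.

**(B)** For Diósi's collapse, $K_F$ is of order $\min\{t^2,d^{2/3}\}$. The exponents are set by the short-distance spectrum of the noise.

**(C)** For GRW hits and for discrete jumps, $K_F$ has exact asymptotics, governed by one explicit function $r(F)$.

**(D)** Theses (B) and (C) hold for some laws whose entire description takes $O(\ln d+\ln t)$ bits.

1.4. We model the dynamics between collapses by Haar-random unitaries, as is standard in the theory of purification.$^{(13,14,15)}$ No claim is made about a particular local Hamiltonian.

Several ingredients are borrowed. The spectral moments in Section 4 were derived by De Luca et al.$^{(15)}$ with the replica method, and the corresponding distribution is known in free probability.$^{(16)}$ We prove the version we need. The coding of Gaussian variables goes back to Shannon and Kolmogorov,$^{(17)}$ and the link between entropy and small balls is familiar from Kuelbs and Li.$^{(18)}$ The maximization in 4.7 adapts the "spread" argument used for sunflowers.$^{(19)}$

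## 2. CHANCE AND NECESSITY IN THE COSMIC BOOKKEEPING

2.1. Write $\tau={\rm Tr}/d$. A *collapse rule* is a probability measure $p$ on a set of outcomes, together with operators $B_a\ge0$ satisfying $\tau(B_a^2)=1$ and $\int B_a^2\,p(da)=\mathbf 1$. In epoch $i$,

$$\psi\longmapsto \frac{B_aU_i\psi}{\|B_aU_i\psi\|}\qquad\text{with probability}\qquad \|B_aU_i\psi\|^2\,p(da).$$

The *law* consists of the rule, an arbitrary fixed initial state $\psi_0$, and the unitaries $U_i$. Until Section 5 the $U_i$ are independent and Haar distributed.

For a word $u=a_1\dots a_j$ occupying consecutive epochs, let $A_u$ be the time-ordered product of the factors $B_aU$, and put $\rho_u=A_uA_u^\dagger/d$. Note that $\rho_u$ does not depend on the first of these unitaries. Put

$$b(a,a')=\tau(B_aB_{a'})\in[0,1],\qquad b(u,u')=\prod_i b(a_i,a_i').$$

Averaging over one unitary at a time gives

$$\mathbb E\,A_u^\dagger A_{u'}=b(u,u')\,\mathbf 1. \tag{1}$$

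2.2. We consider three kinds of rule.

*Jumps.* The $B_a$ are at least two, and finitely many, distinct fixed matrices acting on a tensor factor of fixed dimension, with fixed $p_a>0$. Put

$$h=-\sum_a p_a\ln p_a,\qquad \chi=\sum_a p_a\,\tau(B_a^4)-1>0 .$$

In the other two cases the rule acts on a position $q$, which ranges over a uniform grid of $M^3$ points in the unit three-torus, with $M\to\infty$. The Hilbert space may contain a further spectator factor.

*GRW hits.* Let $G$ be a periodized Gaussian of fixed width, with $\int G^2=1$. The outcome is a point $a$ of the torus, $B_a\propto G(q-a)$, and $p(da)=\tau(G(q-a)^2)\,da$. Put $\chi=\int G^4-1>0$.

*Field noise.* The outcome is a field $W(q)=\sum_{k\in\mathbb Z^3\setminus0}w_ke_k(q)$, where the $e_k$ are the real orthonormal Fourier modes. Under a measure $\gamma$, the $w_k$ are independent centred Gaussians with variances $v_k=v_{-k}$. Let $\Gamma$ be the covariance function. Then

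$$B_W=\frac{e^{W}}{\tau(e^{2W})^{1/2}},\qquad p(dW)=\tau\big(e^{2W-2\Gamma(0)}\big)\,\gamma(dW).$$

This is the exact solution of the continuous collapse equation over an interval between two impulsive unitaries. We say that the noise has *index* $\alpha>1$ if

$$v_k\le C|k|^{-3\alpha},\qquad \#\{k:|k|\le m,\ v_k\ge cm^{-3\alpha}\}\ge cm^3\quad\text{for all large }m. \tag{2}$$

We then assume $M^3\ge d^{1/(2\alpha-1)}$, which is automatic without spectators. Throughout, $c$ and $C$ denote positive constants independent of $d$ and $t$.

In Diósi's theory $\Gamma$ is the Newtonian interaction of two displaced copies of the mass density. For a homogeneous ball of radius $R_0\le1/10$,

$$v_k\propto |k|^{-2}\,u^{-6}(\sin u-u\cos u)^2,\qquad u=2\pi R_0|k|.$$

The inequality $|\cos u|\ge1/2$ holds on regularly spaced shells of thickness $1/(3R_0)>\sqrt3$, and these contain a positive fraction of the lattice points. Hence *Diósi's noise has index 2*.

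By Fernique's theorem,$^{(20)}$ the continuous Gaussian field $W$ has $\mathbb E\,e^{\lambda\|W\|_\infty}<\infty$ for every $\lambda$. Since

$$e^{-2\|W\|_\infty-2\Gamma(0)}\le dp/d\gamma\le e^{2\|W\|_\infty},$$

the same holds under $p$, uniformly in $M$.

2.3. Fix a rational $F\in(0,1)$. The fidelity of two unit vectors is $|\langle\phi,\psi\rangle|^2$. Define $K_F$ to be $\ln2$ times the length of the shortest program which, given $d$, $t$ and oracle access to the law, prints a rational vector whose direction has fidelity greater than $F$ with $\psi_t$.

Thesis (A) follows immediately. If the state is computable from the law and the time, one fixed program simulates it, so $K_F=O(1)$. This covers the inter-branch experiments discussed in Ref. 2, computable deterministic nonlinear equations, and Hawking's evolution of density matrices$^{(21)}$ (with accuracy measured in trace distance). The argument is Tegmark's, and Ref. 2 notes its extension to nonlinear equations as a loophole.

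2.4. Bounds on $K_F$ reduce to bounds on *lists* of vectors which depend only on the law. A list *covers* a state if some member has fidelity greater than $F$ with it.

The programs witnessing $K_F\le X$ produce a list of at most $2e^X$ vectors. Lower bounds therefore follow if every such list covers little probability.

Conversely, suppose that a list of $e^X$ vectors covers $\psi_t$ with probability greater than $1-\delta^2$. For all but a fraction $\delta$ of laws, it covers Born weight greater than $1-\delta$. This strict inequality survives rational approximation and can be confirmed by a finite computation. A search therefore finds such a list, and giving an index in it yields $K_F\le X+O(1)$ with probability at least $1-2\delta$.

2.5. We shall only examine a *window* of the last $L=o(d)$ epochs. Let $x$ be the state at its start and $w$ its record. Let $Q$ be the measure under which $x$ and the unitaries have their true distribution, while the letters of $w$ are drawn independently from $p$. The true measure has density $Z=\|A_wx\|^2$ with respect to $Q$, and

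$$\mathbb E_QZ=1,\qquad \mathbb E_QZ^2=\Big(1+\frac{\int\tau(B_a^4)\,p(da)-1}{d+1}\Big)^L\longrightarrow1 .$$

Thus $Z\to1$ in probability, and the two measures agree up to $o(1)$ in total variation. We work under $Q$ from now on and call $(x,w)$ a *history*.

2.6. We use concentration on the unitary group in the following form.$^{(22)}$ If a real function $f$ is $\lambda$-Lipschitz in the Hilbert–Schmidt norm, then $\mathbb E\,e^{y(f-\mathbb Ef)}\le e^{Cy^2\lambda^2/d}$ for all real $y$.

**Lemma 1.** *Let the unit vectors $x,x'$ and the words $u,u'$ of length $j$ be independent of the $j$ unitaries concerned. Suppose that $\sum_i(\|B_{a_i}\|^4+\|B_{a_i'}\|^4)\le\Lambda j$, and let $0<\zeta\le1/2$. Except with probability $Ce^{-c\zeta^2d/(\Lambda j)}$, the normalized vectors $A_ux$ and $A_{u'}x'$ have overlap of modulus at most $(b(u,u')+\zeta)/(1-\zeta)$.*

*Proof.* Let $\xi_i,\xi_i'$ be the unnormalized vectors after $i$ epochs. By (1), the sequences

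$$\|\xi_i\|^2,\qquad \|\xi_i'\|^2,\qquad \langle\xi_i,\xi_i'\rangle\prod_{l>i}b(a_l,a_l')$$

are martingales. Stop them when a squared norm first exceeds 2. The $i$-th increments are then Lipschitz functions of the $i$-th unitary, with constant $C(\|B_{a_i}\|^2+\|B_{a_i'}\|^2)$. Concentration and the exponential maximal inequality keep all three within $\zeta$ of their initial values, except with the stated probability. On that event no stopping occurs, and the bound follows. ∎

## 3. NOISE OR NEWS?

3.1. The following theorem contains thesis (B).

**Theorem 1.** *Consider field noise of index $\alpha$, and put $\beta=\alpha/(\alpha-1)$. For each $F$ and each $\delta>0$ there is a constant $C$ such that, for all sufficiently large $d$ and $t$, with probability at least $1-\delta$,*

$$C^{-1}\le\frac{K_F}{\min\{t^{\beta},\ d^{\beta/(\beta+1)}\}}\le C .$$

*For Diósi's noise the denominator is $\min\{t^2,d^{2/3}\}$.*

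The proof balances two costs. Describing the last $s$ epochs costs $s^\beta$, since each must be specified with error of order $1/s$. Those epochs confine the state to about $d/s$ dimensions, so that everything earlier costs only $d/s$. Accordingly we take a window of length

$$s=\min\{t,\lfloor d^{1/(\beta+1)}\rfloor\},\qquad\text{so that}\quad s^\beta\le d/s .$$

3.2. We begin with the confinement.

**Lemma 2.** *For field noise and a $p$-random word of length $s\le d$, one has $\mathbb E\,{\rm Tr}\sqrt{\rho}\le C\sqrt{d/s}$.*

*Proof.* There is a $c_0\in(0,1)$ such that, with probability at least $c_0$, both $\|B_W^2\|\le1/c_0$ and $\tau(B_W^4)\ge1+c_0$. Indeed, under $\gamma$ the quantity $\tau(B_W^4)$ converges almost surely to $\int e^{4W}/(\int e^{2W})^2>1$, and $dp/d\gamma$ is bounded below on bounded fields. Call such outcomes good.

After one more epoch, $\rho$ is replaced by a matrix with the spectrum of $X(1)$, where

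$$X(u)=\rho+uD,\qquad D=\sqrt\rho\,\Delta\sqrt\rho,\qquad \Delta=U^\dagger B_W^2U-\mathbf 1 .$$

Let $f(u)={\rm Tr}\sqrt{X(u)}$. Then $\mathbb Ef'(0)=0$. The integral representation of the square root, followed by an integration by parts, gives

$$-f''(u)=\frac1{2\pi}\int_0^\infty{\rm Tr}\big[(X+y)^{-1}D(X+y)^{-1}D\big]\frac{dy}{\sqrt y}\ \ge0 .$$

For a good outcome, $(X+y)^{-1}\ge c_0(\rho+y)^{-1}$. Work in an eigenbasis of $\rho$, with eigenvalues $\lambda_1\ge\lambda_2\ge\dots$. Then

$$-f''(u)\ge c\sum_{k,l}|\Delta_{kl}|^2\frac{\sqrt{\lambda_k\lambda_l}}{\sqrt{\lambda_k}+\sqrt{\lambda_l}} .$$

For $k\ne l$, the Haar average of $|\Delta_{kl}|^2$ is ${\rm Tr}\Delta^2/(d^2-1)\ge c_0/d$. Let $P_i$ be the value of $\mathbb E\,{\rm Tr}\sqrt\rho$ after $i$ epochs. Taylor's formula gives

$$P_{i+1}\le P_i-\frac cd\,\mathbb E\sum_k(k-1)\sqrt{\lambda_k}.$$

For every integer $n\ge1$,

$${\rm Tr}\sqrt\rho\le\sqrt{n\,{\rm Tr}\rho}+\frac1n\sum_k(k-1)\sqrt{\lambda_k},$$

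and $\mathbb E\,{\rm Tr}\rho=1$. While $P_i\ge2$, take $n=\lfloor P_i^2/4\rfloor$. This gives $P_{i+1}\le P_i-cP_i^3/d$, and hence $P_{i+1}^{-2}\ge P_i^{-2}+2c/d$. Since $P_i$ never increases, $P_s^2\le\max\{4,Cd/s\}$. ∎

3.3. Next we compress a single outcome. Given $m\ge1$, round each $w_k$ with $|k|\le m$ to the nearest multiple of $m^{-3\alpha/2}$, and discard the other coefficients. Call the result $W^\circ$. Clip $W^\circ$ to the interval $[-\Lambda,\Lambda]$, where $\Lambda=\lceil\|W\|_\infty\rceil$, to obtain $\tilde W$.

An integer variable of second moment $V$ has entropy at most $C+\frac12\ln(1+V)$. Also $\mathbb E_pw_k^2\le Cv_k$, and $\Lambda$ has bounded entropy. Hence $\tilde W$ has entropy at most

$$C\sum_{0<|k|\le m}\big(1+\ln(m/|k|)\big)\le Cm^3 .$$

Under $\gamma$, at each point $q$, the error $W-W^\circ$ is a sum of independent centred terms, each bounded or Gaussian. By (2) its fourth moment is at most $Cm^{6-6\alpha}$. Moreover,

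$$1-b(W,\tilde W)=\tfrac12\tau\big((B_W-B_{\tilde W})^2\big)\le2e^{4\Lambda}\,\tau\big((W-W^\circ)^2\big).$$

The Cauchy–Schwarz inequality now gives $\mathbb E_p[1-b(W,\tilde W)]\le Cm^{3-3\alpha}$.

3.4. *Upper bound.* Fix a small $\varepsilon>0$, and compress every letter of $w$ with $m=\lceil(s/\varepsilon)^{1/(3\alpha-3)}\rceil$. The resulting word $\tilde w$ has entropy at most $C_\varepsilon s^\beta$. By Markov's inequality, it lies with probability at least $1-\varepsilon$ in a fixed set of $\exp(C_\varepsilon s^\beta/\varepsilon)$ words. By (1),

$$\mathbb E\|A_wx-A_{\tilde w}x\|^2=\mathbb E\,d^{-1}\|A_w-A_{\tilde w}\|_{HS}^2\le C\varepsilon. \tag{3}$$

If $s=t$, then $x=\psi_0$, and the normalized vectors $A_{\tilde w}\psi_0$ form the required list.

Otherwise put $n=\lceil d/(\varepsilon s)\rceil$. Let $T(A)$ be the minimum of $d^{-1/2}\|(\mathbf1-\Pi)A\|_{HS}$ over projectors $\Pi$ of rank $n$. Since $\sqrt{\lambda_k}\le{\rm Tr}\sqrt\rho/k$, we have $T(A_w)\le{\rm Tr}\sqrt{\rho_w}/\sqrt n$. Lemma 2, (3) and the triangle inequality give $\mathbb E\,T(A_{\tilde w})\le C\sqrt\varepsilon$.

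Let $\Pi$ project on the top $n$ eigenvectors of $\rho_{\tilde w}$. Averaging $\|(\mathbf1-\Pi)A_{\tilde w}x\|^2$ over the first unitary of the window gives $T(A_{\tilde w})^2$. The mean distance from $A_wx$ to the range of $\Pi$ is therefore at most $C\sqrt\varepsilon$.

For each word in our set, list an $\varepsilon$-net of the unit sphere of that range. Each net has at most $(C/\varepsilon)^{2n}$ points, and in the present case $n\le C_\varepsilon s^\beta$. Taking $\varepsilon$ small in terms of $F$ and $\delta$, and recalling that $\|A_wx\|\to1$, we obtain the upper bound from 2.4.

3.5. *Lower bound.* Call a history *regular* if $\sum_i\|B_{W_i}\|^4\le\Lambda s$ and at least $3s/4$ of its fields have $\|W_i\|_\infty\le\Lambda$. Here $\Lambda$ is a fixed constant, large enough that regularity has probability tending to 1. Draw two histories independently, under the same law.

We first show that

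$$\Pr\big[\text{both regular},\ b(w,w')\ge F/8\big]\le e^{-cs^\beta}. \tag{4}$$

On this event $\sum_i(1-b(W_i,W_i'))\le\ln(8/F)$. There is also a set $I$ of at least $s/2$ epochs in which both fields are bounded by $\Lambda$. For $i\in I$ both collapse operators are at least $e^{-2\Lambda}$, so that

$$1-b(W_i,W_i')\ge\tfrac12e^{-4\Lambda}\,{\rm Var}_{\rm grid}(W_i-W_i').$$

Hence $\sum_{i\in I}{\rm Var}_{\rm grid}(W_i-W_i')\le C_1$ for a constant $C_1$.

By the Cameron–Martin formula, $p$ is the mixture, over grid points $q_0$, of the translates of $\gamma$ by $2\Gamma(\cdot-q_0)$. Fix $I$, and condition on $w'$ and on the translations. Put $m=\lfloor\varepsilon s^{1/(3\alpha-3)}\rfloor$ with $\varepsilon<1/2$. Our assumption on $M$ gives $m<M/2$.

The grid Fourier coefficients of the $W_i$ with $0<|k|\le m$ are then independent Gaussians. Their variances are at least $v_k$, because aliasing only adds variance. By (2), some $n\ge csm^3$ of those with $i\in I$ have variance at least $v=cm^{-3\alpha}$. Bounding their joint density by its maximum, the probability that they lie in a given ball of squared radius $C_1$ is at most

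$$\Big(\frac{eC_1}{nv}\Big)^{n/2}.$$

Since $nv\ge c\varepsilon^{3-3\alpha}$, a small fixed $\varepsilon$ makes this at most $e^{-n}\le e^{-cs^\beta}$. There are at most $2^s$ sets $I$, and $\beta>1$. This proves (4).

Now apply Lemma 1 with $\zeta=F/8$, and use $d/s\ge s^\beta$. Together with (4), it bounds by $e^{-cs^\beta}$ the probability that both histories are regular and end with overlap at least $F/2$. By Markov's inequality the same bound, with a smaller $c$, holds conditionally on the law, for all but a vanishing fraction of laws.

Fix such a law and any unit vector $\phi$. Let $\mu$ be the probability of the regular histories covered by $\phi$. Conditioned on this set, the mean projector onto the final state has an eigenvalue at least $F$. Two independent samples therefore have mean squared overlap at least $F^2$, and overlap at least $F/2$ with probability at least $3F^2/4$. Thus

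$$\tfrac34F^2\mu^2\le e^{-cs^\beta}.$$

Every list of $e^{cs^\beta/4}$ vectors consequently covers probability $o(1)$. Theorem 1 is proved. ∎

3.6. The exponents do not depend on the strength of the coupling, provided it is fixed and nonzero. They do depend on the sharp surface of the ball. The upper bound used only the first inequality in (2). Hence, if the mass density is smeared so that $v_k$ decays faster than every power, the information never exceeds $d^{1/2+o(1)}$.

## 4. SHORT MEMORY = SHORT DESCRIPTION

4.1. When each outcome has finitely many parameters, the balance can be struck exactly. For $0<\varphi<\pi$ put $Y(\varphi)=(\sin\varphi/\varphi)\,e^{\varphi\cot\varphi}$, and define a measure on $(0,e)$ by

$$\sigma(dy)=\frac{{\rm Leb}\{\varphi:Y(\varphi)>y\}}{\pi y}\,dy .$$

Its moments are

$$\int y^m\sigma(dy)=\frac1{\pi m}\int_0^\pi Y^m\,d\varphi=\frac{m^{m-1}}{m!},\qquad m\ge1. \tag{5}$$

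To verify the last equality, integrate $(e^z/z)^m\,dz/z$ along the contour $z=\varphi e^{i\varphi}/\sin\varphi$, $|\varphi|<\pi$, on which $e^z/z=Y$, and take the residue at zero.

Writing $(\cdot)_+$ and $\ln_+$ for positive parts, put

$$\mathcal F(\theta)=\int(y-\theta)_+\,\sigma(dy),\qquad R(\theta)=\int\ln_+(y/\theta)\,\sigma(dy).$$

The function $\mathcal F$ decreases continuously and strictly from 1 to 0 on $(0,e)$. We define $r(F)=R(\mathcal F^{-1}(F))$.

**Theorem 2.** *Let $d\to\infty$ and $t\to\infty$ in any manner. For each $F$, in probability,*

$$K_F=(1+o(1))\min\Big\{ht,\ 2\sqrt{h\,r(F)\,d/\chi}\Big\}\qquad\text{for jumps},$$

$$K_F=(1+o(1))\min\Big\{\tfrac32\,t\ln t,\ \sqrt{3\,r(F)\,d\ln d/\chi}\Big\}\qquad\text{for GRW hits}.$$

4.2. We treat both cases together. For GRW hits put $h=\frac32\ln\min\{t,\sqrt d\}$. With $r=r(F)$, the claimed value is in either case asymptotic to

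$$\Phi=\min\{ht,\ 2\sqrt{hrd/\chi}\}.$$

Take a window of length $L=\lfloor\Phi/h\rfloor$. Then $L\le t$, $L\to\infty$ and $L=O(\sqrt d)$.

For GRW hits, the map $a\mapsto G(\cdot-a)$ is a smooth embedding in $L^2$, and grid sums converge together with their derivatives. For large $M$, therefore, $p$ has density at most 2, and

$$c|a-a'|^2\le1-b(a,a')\le C|a-a'|^2 .$$

Round every hit in the window to the centre of a cube of side $1/\lceil\sqrt L\ln L\rceil$. By (1), this changes the final state by $o(1)$ in probability. The strict margins in fidelity used below absorb this change, so we work with the rounded hits.

Both rules now have finite alphabets with the following properties.

(i) The $B_a$ are uniformly bounded, the alphabet has at most $e^{Ch}$ letters, and the mean of $\tau(B_a^4)-1$ tends to $\chi$.

(ii) As $s\to\infty$, some set of $e^{(1+o(1))hs}$ words of length $s$ has probability tending to 1.

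(iii) Fix $\delta,\zeta>0$ and an integer $\ell$, and let $j=\lfloor L/\ell\rfloor$. With probability tending to 1, a word $u$ of length $j$ is *isolated*, meaning that $p\{u':b(u,u')\ge\zeta\}\le e^{-(1-\delta)hj}$.

For jumps, (ii) is the law of large numbers. For (iii), the condition $b(u,u')\ge\zeta$ allows only boundedly many differing letters, so the probability in question is at most $j^Cp(u)$.

For GRW hits, the alphabet has $e^{(1+o(1))h}$ letters, which gives (ii). The condition in (iii) confines the $3j$ unrounded coordinates to a ball of bounded radius. Its probability is at most $(C/j)^{3j/2}=e^{-(1+o(1))hj}$.

4.3. We need the spectrum of $\rho_z$ for a long word $z$.

**Lemma 3.** *Let $z$ be a $p$-random word of length $s$, with $s\to\infty$ and $s=o(d)$. Put $n=d/(\chi s)$, and let $y_i$ be the eigenvalues of $n\rho_z$. For every bounded continuous $g$, in probability,*

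$$\frac1n\sum_iy_i\,g(y_i)\longrightarrow\int y\,g(y)\,\sigma(dy).$$

*Moreover, ${\rm Tr}\rho_z^2\to0$ in probability.*

*Proof.* Let $X_i$ be $AA^\dagger$ for the first $i$ letters, and put $\mu_m(i)=\tau(X_i^m)/(\chi s)^{m-1}$. Then $\mu_m(s)=n^{-1}\sum_i y_i^m$, and $\mu_m(i+1)$ is computed from $\tau[(X_iU^\dagger B_a^2U)^m]$.

The Weingarten formula and its asymptotics$^{(23)}$ state that, for fixed $m$,

$$\mathbb E\,\tau[(XU^\dagger EU)^m]=\sum_{\pi_1\pi_2\pi_3=(12\dots m)}d^{\,m-1-|\pi_1|-|\pi_2|-|\pi_3|}\big({\rm Mob}(\pi_2)+O(d^{-2})\big)\,\tau_{\pi_1}(E)\,\tau_{\pi_3}(X).$$

Here $|\pi|$ is the least number of transpositions with product $\pi$, and $\tau_\pi(X)$ is the product of $\tau(X^{\rm length})$ over the cycles of $\pi$. The coefficient Mob is independent of $d$; it equals 1 on the identity and $-1$ on transpositions. Every exponent of $d$ in the sum is even and nonpositive.

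Fix $m$, and stop the process when one of $\mu_1,\dots,\mu_m$ first exceeds $e^m+1$. Before then, a term in which $\pi_3$ has $\nu$ cycles contributes $O(s^{1-\nu})$ to $\mu_m$. Terms with $\nu\ge3$, and terms carrying a factor $d^{-2}$, are therefore $o(1/s)$.

The remaining term with $\nu=1$ reproduces $\mu_m(i)$. In those with $\nu=2$, one of $\pi_1,\pi_2$ is a transposition and the other is the identity, which produces the factor $\tau(B_a^4)-1$. Summing over transpositions and averaging over $a$, we obtain

$$\mathbb E[\mu_m(i+1)-\mu_m(i)\mid\text{past}]=\frac1s\Big(\frac m2\sum_{l=1}^{m-1}\mu_l(i)\,\mu_{m-l}(i)+o(1)\Big).$$

By Hölder's inequality, $\mu_m(i+1)$ is a Lipschitz function of $U$ with constant $C\mu_m(i)$. Its conditional variance is thus $O(1/d+1/s^2)$. By Doob's inequality the martingale part tends to zero uniformly. The same applies to the lower moments.

Initially $\mu_1=1$ and the higher moments tend to zero. The numbers $t_m=m^{m-1}/m!$ are the coefficients of the series solving $T=ze^T$. The identity $zT'=T+zTT'$ gives $(m-1)t_m=\frac m2\sum_l t_lt_{m-l}$. Induction on the order of the moment now yields

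$$\mu_m(i)=t_m\,(i/s)^{m-1}+o(1),$$

uniformly up to and including the stopping time. As $t_m\le e^m$, stopping has probability $o(1)$.

By (5) and the method of moments, $n^{-1}\sum_i y_i\delta_{y_i}$ converges weakly in probability to the compactly supported measure $y\,\sigma(dy)$. Finally, ${\rm Tr}\rho_z^2=\mu_2(s)/n\to0$. ∎

Suppose that $z$ consists of the last $s$ letters of the record. Its first unitary is independent of $\rho_z$ and of the incoming state. Given $\rho_z$, the final state $\psi$ therefore has the direction of $\xi=\rho_z^{1/2}N$, with $N$ a standard complex Gaussian vector. The form $\langle\xi,g(n\rho_z)\xi\rangle$ has conditional variance at most $\|g\|_\infty^2{\rm Tr}\rho_z^2$. Hence, in probability,

$$\langle\psi,g(n\rho_z)\psi\rangle\longrightarrow\int y\,g(y)\,\sigma(dy). \tag{6}$$

4.4. *Upper bound.* If $\Phi=ht$, list the states produced by the words in (ii).

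Otherwise take $s=\lfloor L/2\rfloor$, so that $hs$ and $rn$ are both asymptotic to $\Phi/2$. Fix $\delta>0$, and choose $\theta$ with $\mathcal F(\theta)>F$ and $R(\theta)<r+\delta$. Write $\xi=\xi'+\xi''$, where the summands are independent Gaussians with covariances $(\rho_z-\theta/n)_+$ and $\min\{\rho_z,\theta/n\}$. By Lemma 3, the directions of $\xi$ and $\xi'$ have fidelity at least

$$1-\|\xi''\|^2/\|\xi\|^2=\mathcal F(\theta)+o(1).$$

The logarithm of the joint density of $(\xi,\xi')$, relative to the product of its marginals, is

$$\sum_{y_i>\theta}\Big(\ln\frac{y_i}\theta-\frac{n|\xi_i''|^2}\theta+\frac{n|\xi_i|^2}{y_i}\Big)=n\,(R(\theta)+o(1))$$

in probability. Indeed, there are $O(n)$ terms, and the last two expressions are unit exponential variables.

It follows that, for all $\xi$ outside a set of probability $o(1)$, an *independent* copy of $\xi'$ covers $\xi$ with probability at least $\frac12e^{-n(r+\delta)}$. Draw $e^{n(r+2\delta)}$ such copies for each word $z$ in (ii), and fix a successful realization. The resulting list covers probability $1-o(1)$ and has size $e^{(1+O(\delta))\Phi}$.

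4.5. *Lower bound: regular histories.* Comparing pairs of histories would lose a constant factor, so we compare $k$ at once.

Fix a small $\delta>0$. Choose $\theta$ with $\mathcal F(\theta)<F$ and $R(\theta)>(1-\delta)r$. Then choose $F'<F$ and $\kappa<1$ with $\mathcal F(\theta)<\kappa^3F'$. Three further constants will be chosen in this order: a large integer $k$, a small $\zeta>0$, and a large integer $\ell>1/\delta$.

Put $f(y)=(1-\theta/y)_+$ and $j=\lfloor L/\ell\rfloor$. Let $\mathcal S$ be the set of multiples of $j$ in $[\delta L,L]$. A history is now called *regular* if the following hold for every $s\in\mathcal S$, where $z$ denotes its last $s$ letters and $n=d/(\chi s)$:

- ${\rm Tr}\rho_z\le2$ and $\sum_i\ln_+(y_i/\theta)\ge(1-2\delta)rn$;
- $\langle\psi,f(n\rho_z)\psi\rangle\le\kappa^3F'$;
- if $s+j\le L$, the $j$ letters preceding $z$ form an isolated word.

The set $\mathcal S$ has bounded size. By Lemma 3, (6) and (iii), regularity has probability tending to 1.

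4.6. Let $z$ have length $s\in\mathcal S$, with $s+j\le L$. A *star over $z$* is a $k$-tuple of regular histories ending in $z$ with two properties. Their $j$-letter words preceding $z$ have $b<\zeta$ pairwise, and their final states all have fidelity greater than $F'$ with some common unit vector. Let $\omega_z$ be the probability, given the law, that $k$ independent histories conditioned to end in $z$ form a star.

**Lemma 4.** *If $k$ is large enough, and $\zeta$ and $\ell$ are then chosen suitably, $\mathbb E\,\omega_z\le2e^{-(1-3\delta)rnk}$ for all large $d$, uniformly in $z$.*

*Proof.* Let the columns of the $d\times k$ matrix $\Psi$ be the normalized states just before $z$. By Lemma 1, we may assume $\|\Psi^\dagger\Psi-\mathbf1\|\le4k\zeta$, at a cost in probability of $Ck^2e^{-c\zeta^2d/j}$.

Condition on $\Psi$ and $\rho_z$. The matrix $\Xi=A_z\Psi$ is distributed as $\Xi_0T$, where

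$$\Xi_0=\rho_z^{1/2}N,\qquad T=(N^\dagger N/d)^{-1/2}(\Psi^\dagger\Psi)^{1/2},$$

and $N$ is a standard complex Gaussian $d\times k$ matrix. For small $\zeta$, the Gaussian law of large numbers gives $\|T\|^2\|T^{-1}\|^2\le1/\kappa$, except with probability $e^{-c'd}$, where $c'=c'(k,\kappa)>0$.

Write $f$ for $f(n\rho_z)$. A star satisfies

$$\|\Xi\|_{op}^2\ge F'\|\Xi\|_{HS}^2,\qquad \|f^{1/2}\Xi\|_{HS}^2\le\kappa^3F'\|\Xi\|_{HS}^2 .$$

Consequently,

$$\|f^{1/2}\Xi_0\|_{HS}^2\le\kappa^2\|\Xi_0\|_{op}^2\le\kappa\|\Xi_0e\|^2$$

for some $e$ in a fixed finite net of the unit sphere of $\mathbb C^k$. The unknown common vector has now disappeared from the condition.

Complete $e$ to an orthonormal basis. Its images $\eta_1,\dots,\eta_k$ under $\Xi_0$ are independent Gaussians of covariance $\rho_z$, and the last event reads $\sum_l\langle\eta_l,f\eta_l\rangle\le\kappa\|\eta_1\|^2$. By Markov's inequality its probability is at most

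$$\mathbb E\exp\Big[\frac n\theta\Big(\kappa\|\eta_1\|^2-\sum_l\langle\eta_l,f\eta_l\rangle\Big)\Big]=\prod_i\Big(1-\frac{\kappa y_i-(y_i-\theta)_+}\theta\Big)^{-1}\prod_{y_i>\theta}\Big(\frac\theta{y_i}\Big)^{k-1}.$$

The fraction in the first product is at most $\kappa\min\{1,y_i/\theta\}$. By the first regularity condition, the whole expression is therefore at most

$$\exp\Big[\frac{2n}{\theta(1-\kappa)}-(k-1)(1-2\delta)rn\Big].$$

For large $k$, summing over the net gives at most $e^{-(1-3\delta)rnk}$. The two exceptional probabilities are smaller once $\ell$ is large, because $d/j\ge\ell\delta\chi n$ and $d/n\to\infty$. ∎

There are at most $e^{C\Phi}$ words $z$, and $rn\ge rd/(\chi L)\ge\Phi/4$. Choose $k$ also large compared with $C/\delta$. By Markov's inequality and a union bound, all but a vanishing fraction of laws satisfy

$$\omega_z\le e^{-(1-4\delta)rnk}\qquad\text{for every }z. \tag{7}$$

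4.7. *Lower bound: conclusion.* Fix such a law and a unit vector $\phi$. Let $S$ be the set of regular histories whose final state has fidelity greater than $F'$ with $\phi$. We may assume $Q(S)>0$. Let $m(z)$ be the conditional probability of $S$, given that the record ends in $z$.

Among words with length $s\in\mathcal S$, choose $z$ to maximize $m(z)e^{-(1-2\delta)hs}$. The probability $Q(S)$ is an average of $m$ over words of length $\min\mathcal S\le2\delta L$. Hence

$$Q(S)\le e^{2\delta\Phi}\,m(z)\,e^{-(1-2\delta)hs}. \tag{8}$$

If $s+j>L$, then $s\ge(1-\delta)L$, and (8) gives $Q(S)\le e^{-(1-6\delta)\Phi}$.

Otherwise, maximality gives $m(uz)\le m(z)e^{(1-2\delta)hj}$ for every word $u$ of length $j$. Conditioned on $S$ and on the ending $z$, the preceding word $u$ thus has probability at most $e^{(1-2\delta)hj}p(u)$. It is also isolated. Two independent conditioned samples therefore have $b\ge\zeta$ with probability at most $e^{-\delta hj}$, which tends to zero.

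So $k$ such samples form a star with probability at least $1/2$, and $\omega_z\ge m(z)^k/2$. By (7), $m(z)\le2e^{-(1-4\delta)rn}$. Since

$$hs+rn=hs+\frac{rd}{\chi s}\ge2\sqrt{hrd/\chi}\ge\Phi,$$

inequality (8) gives $Q(S)\le2e^{-(1-6\delta)\Phi}$.

This holds for every $\phi$. Any list of $e^{(1-7\delta)\Phi}$ vectors therefore covers probability $o(1)$. As $\delta$ is arbitrary, Theorem 2 follows. ∎

## 5. WAS IT ALL HIDDEN IN THE LAW?

5.1. A defender of LIU may object that Haar-random unitaries are already complicated. Our lower bounds supply the law free of charge, so they do not count that complexity. It can also be removed altogether.

**Corollary.** *Suppose that the rule and $\psi_0$ are computable from $d$ and $M$. Given $\delta>0$, for all sufficiently large $d$ and $t$ there are unitaries $U_1,\dots,U_t$, computable from $O(\ln d+\ln t)$ bits, with the following property. With Born probability at least $1-\delta$, the bounds of Theorem 1 hold, or those of Theorem 2 hold within a factor $1\pm\delta$, according to the rule. Withholding the law changes the information by only $O(\ln d+\ln t)$.*

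*Proof.* Our proofs provide integers $X_-<X_+$, of the required sizes, such that most laws have two properties:

- some list of $\lceil e^{X_+}\rceil$ vectors covers Born weight greater than $1-\delta/2$;
- for every list of $\lceil e^{X_-}\rceil$ vectors, the states having fidelity at least $F$ with some member have weight less than $\delta/2$.

For the second property, apply the lower bounds at a slightly smaller fidelity.

The weight in the first property is lower semicontinuous, and computable from below, as a function of the unitaries and the list. The weight in the second is upper semicontinuous and computable from above, and the lists form a compact set. Both properties are therefore open conditions on the unitaries, and each can be confirmed by a finite computation when it holds.

Run these computations in parallel over a computable dense family of unitaries, and take the first success. The search needs only $d,M,t,X_\pm$ and the fixed parameters. The bounds then follow as in 2.4. ∎

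5.2. The second property concerns *every* list. The lower bound thus survives any information fixed before the outcomes occur, including an exact and uncomputable specification of the initial conditions. In these universes, almost none of the information in the present state was there at the beginning.

## 6. SIMPLE NO LONGER?

6.1. The results may be set side by side.

| Dynamics | Growth of $K_F$ | Plateau |
|---|---|---|
| Computable and deterministic | $O(1)$ | $O(1)$ |
| Discrete jumps | $ht$ | $2\sqrt{h\,r(F)\,d/\chi}$ |
| GRW hits | $\frac32t\ln t$ | $\sqrt{3\,r(F)\,d\ln d/\chi}$ |
| Diósi's homogeneous ball | order $t^2$ | order $d^{2/3}$ |
| Field noise of index $\alpha$ | order $t^{\alpha/(\alpha-1)}$ | order $d^{\alpha/(2\alpha-1)}$ |

Naming one vector of a given orthonormal basis costs at most the maximal entropy, $\ln d$. Every collapse plateau is exponentially larger than this. Each nevertheless falls short, by a power of $d$, of the order-$d$ cost of a generic vector.

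6.2. The criticism of LIU in Ref. 2 can now be made precise. In all our models, the density matrix averaged over outcomes evolves deterministically from pure to mixed, and it remains simple by thesis (A). Loss of purity alone therefore does not refute the hypothesis. It fails when a single outcome is taken to be real, and the table gives the amount by which it fails.

6.3. Two questions remain open. We have not determined the leading constants in Theorem 1, and we do not know whether the same exponents hold when the scrambling is produced by a fixed local Hamiltonian.
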